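\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The regression problem for an arbitrary polynomial\\ in free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a self-adjoint polynomial in two or more free random variables with non-atomic laws. We prove that finitely many conditional moments given $P$, known on any set of positive measure, determine the laws of all the variables. If these conditional moments are algebraic functions, then all the laws are algebraic. For the sum of two free variables, atoms allowed, the regression and the conditional variance suffice, whatever their form. Near the semicircular case these two functions can be prescribed at will.
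\end{abstract}

\section{Introduction}

A regression problem asks for the laws of random variables when a few of their conditional moments, given some statistic, are known. Laha and Lukacs \cite{LL} treated two independent variables conditioned on their sum. They assumed a linear regression and a quadratic conditional variance, and found the Meixner laws. Bo\.zejko and Bryc \cite{BB} obtained the free Meixner laws from the same hypotheses for free variables.

Many free characterizations followed. Ejsmont \cite{E} used third conditional moments. Other statistics lead to the free Poisson and binomial laws \cite{SW}, the free generalized inverse Gaussian laws \cite{S}, and the free Kummer laws \cite{Pi,Sw}. Subordination was brought into the subject in \cite{EFS}. In each of these results the statistic is fixed, and the conditional moments have a special form which yields an equation that can be solved. For general polynomial statistics there are methods for the direct problem, that of computing laws and conditional expectations from the laws of the variables \cite{BMS,LS,CLS}. We know of no general result on the inverse problem.

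In this paper we remove the restrictions on both the statistic and the form of the regressions. Theorem \ref{T1} says that the inverse problem has at most one solution for every polynomial statistic and all non-atomic laws. The number of conditional moments required depends only on the degree and the number of variables, and they need only be known on an arbitrarily small set of positive measure. The classical analog is false, already for the sum. Theorem \ref{T2} says that algebraic conditional moments can come only from algebraic laws. For the sum, Theorem \ref{T3} reduces the data to the first two conditional moments, and Proposition \ref{P2} shows that polynomial regressions of all degrees occur.

The proof of Theorem \ref{T1} has two parts. A dimension count shows that conditioning on $P=s$ creates no algebraic relation among the variables except $P=s$ itself. From this we deduce that the conditional spectral measures of each variable have rational densities with respect to its law, and that some of these densities have a non-real pole. The conditional moments give the value of the Cauchy transform at this pole, and the pole moves with $s$.

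Several tools are borrowed. Projections with finite rank commutators go back to Connes \cite{Co} and were applied to polynomials in free variables in \cite{SS}. The derivations $\delta_i$ are those of Voiculescu \cite{V6}. The count of generators of a right ideal is the Schreier--Lewin formula, see \cite{Cohn}. The rational form of the resolvent in Lemma \ref{L5} is a version of subordination for polynomials \cite{BMS,LS}; for the sum, the rational density is Biane's kernel \cite{Bi}.

\section{Conditional moments}

\subsection{Polynomial statistics}

Random variables are bounded self-adjoint elements of a von Neumann algebra with a faithful normal tracial state $\tau$. We write $G_\mu(z)=\int(z-t)^{-1}\mu(dt)$, and call a law $\mu$ \emph{algebraic} if $G_\mu$ is an algebraic function.

Let $\cP=\C\langle x_1,\dots,x_d\rangle$ with $x_i^*=x_i$, and let $\cP_l$ be the polynomials of degree at most $l$. Let $X=(X_1,\dots,X_d)$ be free with laws $\mu_1,\dots,\mu_d$. For $p=p^*\in\cP$ let $\rho$ be the law of $P=p(X)$. The \emph{conditional moments} $\varphi_s(u)$, $u\in\cP$, are defined for $\rho$-almost all $s$ by
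\[
\tau\bigl(h(P)u(X)\bigr)=\int h(s)\varphi_s(u)\,\rho(ds),\qquad h\text{ bounded Borel}.
\]
So $\tau(u(X)|P)$ is the function $s\mapsto\varphi_s(u)$ applied to $P$. The \emph{order} of $\varphi_s(u)$ is $\deg u$. Primes will refer to a second tuple $X'$, with the same $p$.

A non-constant polynomial is \emph{composite} if it equals $h(p_0)$ with $p_0\in\cP$, $h\in\C[t]$ and $\deg h>1$. We use three published results.
\begin{itemize}
\item[(A)] If the $\mu_i$ have no atoms and $p$ is non-constant, then $\rho$ has no atoms \cite[Theorem 1.1]{SS}.
\item[(B)] The centralizer in $\cP$ of a non-constant polynomial is $\C[p_0]$ for some $p_0\in\cP$ \cite[Theorem 5.3]{Be}.
\item[(C)] If $p$ is non-constant and not composite, then $p-s$ is irreducible in $\cP$ for all but finitely many $s\in\C$ \cite{Vol}.
\end{itemize}
We also use two classical facts \cite{K}. The Cauchy transform of a complex measure has non-tangential limits almost everywhere, and $G(s-i0)-G(s+i0)$ is $2\pi i$ times the density of its absolutely continuous part. By Privalov's theorem, a non-zero analytic function on a half-plane has non-tangential limit zero only on a Lebesgue null set.

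\subsection{The sum}

Let $X,Y$ be free and non-degenerate (not scalar), with laws $\mu,\nu$. Let $\rho$ be the law of $S=X+Y$, let $G=G_\rho$, and write
\[
\tau(X|S)=m(S),\qquad \Var(X|S)=v(S).
\]
The subordination theorem \cite{V1,Bi} gives analytic self-maps $\omega_1,\omega_2$ of the upper half-plane $\C^+$ such that
\[
\tau((z-S)^{-1}|X)=(\omega_1(z)-X)^{-1},\qquad \tau((z-S)^{-1}|Y)=(\omega_2(z)-Y)^{-1},
\]
and
\begin{equation}\label{sub}
G=G_\mu\circ\omega_1=G_\nu\circ\omega_2,\qquad \omega_1+\omega_2=z+1/G .
\end{equation}
For $y\in\C$ put
\begin{equation}\label{bc}
\begin{aligned}
b_y(z)&=\frac12+\int\frac{m(t)-y}{z-t}\,\rho(dt),\\
c_y(z)&=\tau(X)-y+\int\frac{v(t)+(m(t)-y)^2}{z-t}\,\rho(dt).
\end{aligned}
\end{equation}
The integrals are $\tau((X-y)^k(z-S)^{-1})$ for $k=1,2$. Conditioning on $X$ gives
\begin{equation}\label{bc2}
b_y=(\omega_1-y)G-\tfrac12,\qquad c_y=(\omega_1-y)^2G-(\omega_1-y),
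\end{equation}
and therefore
\begin{equation}\label{quad}
b_y^2-Gc_y=\tfrac14 .
\end{equation}

\section{Conditional moments and the laws of free variables}

We first recall what happens classically. Multiply the laws of two bounded independent variables by $e^{\theta x}$ and normalize. The null sets of the sum do not change, and neither does the conditional law of the pair given the sum. So even all the conditional moments together do not determine the laws; compare \cite{PS}. Free variables behave differently.

\begin{theorem}\label{T1}
Let $d\ge2$, and let $p\in\cP$ be a self-adjoint polynomial of degree $n$ in which every variable occurs. Put $L=16nd^n$. Let $X$ and $X'$ be free $d$-tuples with non-atomic laws $\mu_i$ and $\mu_i'$. Suppose there is a non-zero positive measure $\lambda$, with $\lambda\ll\rho$ and $\lambda\ll\rho'$, such that
\[
\varphi_s(u)=\varphi'_s(u)\qquad\text{for all $u\in\cP_L$ and $\lambda$-almost all $s$.}
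\]
Then $\mu_i=\mu_i'$ for $i=1,\dots,d$.
\end{theorem}

\begin{theorem}\label{T2}
Let $p$, $L$ and $X$ be as in Theorem \ref{T1}. Suppose that on a set of positive $\rho$-measure, for every monomial $u\in\cP_L$, we have $F_u(s,\varphi_s(u))=0$ with a non-zero polynomial $F_u$. Then $\mu_1,\dots,\mu_d$ are algebraic.
\end{theorem}

For the sum, two conditional moments are enough if they are known on the whole spectrum. No regularity is assumed of the laws or of $m$ and $v$.

\begin{theorem}\label{T3}
Let $(X,Y)$ and $(X',Y')$ be free pairs of non-degenerate random variables. Suppose that $\rho$ and $\rho'$ have the same null sets, and that $m=m'$ and $v=v'$ almost everywhere with respect to $\rho$. Then $\mu=\mu'$ and $\nu=\nu'$.
\end{theorem}

Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. Before that we describe the pairs with polynomial $m$ and $v$, and show that there are many.

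\begin{proposition}\label{P1}
If $m$ and $v$ are polynomials, then
\[
vG^2-TG+\tfrac14-A^2=0,\qquad \omega_1=m+(A+\tfrac12)/G,
\]
where $A$ and $T$ are the polynomials
\begin{align*}
A(z)&=\frac12-\int\frac{m(z)-m(t)}{z-t}\,\rho(dt),\\
T(z)&=m(z)-\tau(X)+\int\frac{v(z)-v(t)-(m(z)-m(t))^2}{z-t}\,\rho(dt).
\end{align*}
\end{proposition}

\begin{proof}
For $y=m(z)$ we have $b_y=A$ and $c_y=vG-T$. Use \eqref{bc2} and \eqref{quad}.
\end{proof}

For example, take centered variables with $\tau(S^2)=1$, $m(s)=\alpha s$ and $v(s)=\alpha(1-\alpha)(1+as+bs^2)/(1+b)$. The equation becomes
\[
(1+az+bz^2)G^2-((1+2b)z+a)G+1+b=0,
\]
which defines the free Meixner law, and $\omega_1-1/G=\alpha(z-1/G)$. This is the characterization in \cite{BB}.

\begin{proposition}\label{P2}
Let $0<\alpha<1$ and $\beta=1-\alpha$. There are $r,\eps>0$ with the following property. Let $m,v$ be analytic in $|z|<r$ and real on the real axis, with $|m(z)-\alpha z|<\eps$ and $|v(z)-\alpha\beta|<\eps$ in this disc. Then there are free $X,Y$ with $\tau(X|S)=m(S)$ and $\Var(X|S)=v(S)$.
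\end{proposition}

\begin{proof}
Fix $\kappa>0$ with $\kappa^2\min(\alpha,\beta)>16$ and put $r=8\kappa$. We work in the Banach algebra of real Laurent series $\sum c_k\zeta^k$ with norm $\sum|c_k|\kappa^{|k|}$. With $z=a(\zeta+1/\zeta)$, consider the equation
\begin{equation}\label{RH}
\bigl(z-m(z)-h_2(\zeta)\bigr)\bigl(m(z)-h_1(1/\zeta)\bigr)=v(z)
\end{equation}
for a number $a\in(0,2)$ and power series $h_1,h_2$. When $m=\alpha z$ and $v=\alpha\beta$, a solution is $a=1$, $h_1=\alpha\zeta$, $h_2=\beta\zeta$. The derivative of the left side at this solution is
\[
(\dot a,\dot h_1,\dot h_2)\mapsto \alpha\beta(\zeta+1/\zeta)^2\dot a-\beta\zeta^{-1}\dot h_1(1/\zeta)-\alpha\zeta\dot h_2(\zeta).
\]
It is invertible: the constant term gives $\dot a$, and then the negative and positive powers give $\dot h_1$ and $\dot h_2$. By the implicit function theorem, \eqref{RH} has a nearby solution when $\eps$ is small.

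The function $g(\zeta)=1/(z-h_1(\zeta)-h_2(\zeta))$ is uniformly close to $\zeta$ on $|\zeta|\le\kappa$. Hence $R_j=h_j\circ g^{-1}$ is analytic on $|w|\le\kappa/2$, and $\operatorname{Re}R_j'>4/\kappa^2$ there. As in \cite{BV}, this makes $R_j$ an $R$-transform. Indeed, $\Psi(w)=1/w+R_j(w)$ has negative imaginary part on the open lower half of the circle $|w|=\kappa/2$. So $\Psi$ maps $\{|w|<\kappa/2,\ \im w<0,\ \im\Psi(w)>0\}$ properly onto $\C^+$. The degree is one, because large values are taken once. The inverse is the Cauchy transform of a compactly supported law.

Let $X,Y$ be free with $R$-transforms $R_1,R_2$. Then $G(z)=g(\zeta)$ and $\omega_1=z-h_2(\zeta)$ for $|\zeta|<1$. So $\rho$ is carried by $(-2a,2a)$ and has a positive density there. Let $|\zeta|=1$, $z=s$ and $y=m(s)$. Put $A_1=\omega_1-y$ and $A_2=y-h_1(\zeta)$. Then $A_1+A_2=1/G$, and \eqref{RH} says that $A_1\bar A_2=v(s)>0$. Thus $A_1G$ and $A_2G$ are real. By \eqref{bc2}, $b_y$ is real and $c_y=-A_1A_2G=-v(s)\bar G$. Taking imaginary parts in \eqref{bc} shows that the conditional mean and variance at $s$ are $m(s)$ and $v(s)$.
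\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

Throughout this section $p$ and $X$ are as in Theorem \ref{T1}. Until the last subsection we assume that $p$ is not composite.

\subsection{The last letter projections}

Let $L^2$ be the $L^2$ space of the von Neumann algebra generated by $X$. Consider the words $\pi_1(X_{i_1})\cdots\pi_k(X_{i_k})$, where $k\ge0$, neighboring indices differ, and each factor is a non-constant orthonormal polynomial of the corresponding law. By freeness they form an orthonormal basis of $L^2$. Those of degree at most $l$ form a basis of $\cP_l$, so we regard $\cP$ as a subspace of $L^2$.

Let $e$ be the projection onto $\C1$. Let $\Pi_i$ be the projection onto the span of the words with $i_k=i$, and let $\cE_i=\ker\Pi_i$. Then
\begin{equation}\label{proj}
\sum_i\Pi_i=1-e,\qquad \Pi_i\cP_l\subset\cP_l,\qquad (1-\Pi_i)(\cP_lx_i)\subset\cP_l .
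\end{equation}
The map $\xi g(X_i)\mapsto g(t)\xi$, $\xi\in\cE_i$, identifies $L^2$ with $L^2(\mu_i;\cE_i)$. In particular,
\begin{equation}\label{wander}
\ip{\xi g(X_i)}{\eta}=\ip{\xi}{\eta}\int g\,d\mu_i,\qquad \xi,\eta\in\cE_i .
\end{equation}
From now on, when $i$ is fixed, $\pi_k$ denotes the orthonormal polynomial of $\mu_i$ of degree $k$. The coefficient of $\pi_k(t)$ in a vector $\xi\in L^2$ is $(1-\Pi_i)(\xi\pi_k(X_i))$.

Left multiplication by $X_j$, $j\ne i$, preserves $\cE_i$, and left multiplication by $X_i$ preserves $\cE_i\ominus\C1$. So in $L^2(\mu_i;\cE_i)$ these operators act pointwise in $t$, as
\begin{equation}\label{fibre}
X_j(t)=X_j(0)\quad(j\ne i),\qquad X_i(t)=X_i(0)+te,
\end{equation}
where $X_i(0)1=0$. It follows that $[\Pi_i,X_j]=0$ for $j\neq i$, and $[\Pi_i,X_i]=X_ie-eX_i$.

Let $\delta_i:\cP\to\cP\otimes\cP$ be the derivation with $\delta_ix_i=x_i\otimes1-1\otimes x_i$ and $\delta_ix_j=0$ for $j\ne i$. Write $\delta_ip=\sum_k a_k\otimes b_k$ with $\deg a_k+\deg b_k\le n$. Then
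\begin{equation}\label{comm}
[\Pi_i,P]\xi=\sum_k\tau(b_k\xi)\,a_k .
\end{equation}
Put $R(z)=(z-P)^{-1}$. Since $[\Pi_i,R(z)]=R(z)[\Pi_i,P]R(z)$, for $u\in\cP$ we get
\begin{equation}\label{N}
\Pi_iR(z)u=R(z)N_i(z)u,\qquad N_i(z)u=\Pi_iu+\sum_k\tau(R(z)ub_k)\,a_k .
\end{equation}
The operator $N_i(z)$ preserves $\cP_l$ for $l\ge n$.

\subsection{Conditioning creates only one relation}

Let $\chi_\eps$ be the spectral projection of $P$ for $[s-\eps,s+\eps]$. By the differentiation theorem, for $\rho$-almost all $s$,
\[
\ip uw_s:=\varphi_s(uw^*)=\lim_{\eps\to0}\frac{\ip{\chi_\eps u}{\chi_\eps w}}{\tau(\chi_\eps)},\qquad u,w\in\cP .
\]
The null space $I_s$ of this form is a proper right ideal which contains $p-s$. Let $H=H_s$ be the completion of $\cP/I_s$, and let $H^l$ be the image of $\cP_l$ in $H$. Right multiplication by $x_i$ is a bounded self-adjoint operator on $H$. Put
\[
M_{l,i}=(H^l+H^lx_i)\ominus H^l .
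\]

\begin{lemma}\label{L1}
For $\rho$-almost all $s$ and all $l\ge n$, the spaces $M_{l,1},\dots,M_{l,d}$ are orthogonal. Moreover, if $\xi\in M_{l,j}$ and $i\ne j$, then $\ip{\xi g(x_i)}{\xi}_s=\|\xi\|_s^2\int g\,d\mu_i$ for every polynomial $g$.
\end{lemma}

\begin{proof}
The map $h(P)u\mapsto(h(s)u)_s$ identifies $L^2$ with $\int^\oplus H_s\,\rho(ds)$. It takes the closed span $\cV$ of the spaces $R(z)\cP_l$, $z\notin\R$, to $\int^\oplus H^l_s\,\rho(ds)$. By \eqref{N}, the projection $Q$ onto $\cV^\perp$ commutes with every $\Pi_j$. It also commutes with $P$. By \eqref{comm} we have $Q[\Pi_j,P]=0$, so $\Pi_j$ and $P$ commute on $\cV^\perp$.

For $u\in\cP_l$, \eqref{proj} shows that $Q(ux_j)$ lies in the range of $\Pi_j$. Hence so does $h(P)Q(ux_j)$ for every bounded $h$. The ranges of the $\Pi_j$ are orthogonal, and the range of $\Pi_j$ lies in $\cE_i$ when $i\ne j$. Since $h$ is arbitrary, both the orthogonality and \eqref{wander} hold for the values of the vectors $Q(ux_j)$ in almost every fiber. These values span $M_{l,j}$.
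\end{proof}

\begin{lemma}\label{L2}
For $\rho$-almost all $s$ and every finite-dimensional $V\subset H$,
\[
\sum_{i=1}^d\dim\bigl((V+Vx_i)/V\bigr)\ge(d-1)\dim V .
\]
\end{lemma}

\begin{proof}
Along a suitable sequence $\eps\to0$, the positive forms
\[
(u,w)\mapsto\ip{(1-\Pi_i)\chi_\eps u}{\chi_\eps w}/\tau(\chi_\eps)
\]
converge on $\cP$ for all $i$. The limits define positive contractions $T_i$ on $H$, and $\sum_iT_i\ge d-1$ by \eqref{proj}. Let $(\xi_a)$ be an orthonormal basis of $V$. Fix $i$ and put $k=\dim((V+Vx_i)/V)$. It is enough to show that $\sum_a\ip{T_i\xi_a}{\xi_a}_s\le k$.

Parseval's identity in $L^2(\mu_i;\cE_i)$ and Fatou's lemma give
\[
\sum_j\|T_i^{1/2}(\xi\pi_j(x_i))\|_s^2\le\|\xi\|_s^2,\qquad \xi\in H.
\]
So $(\Lambda\xi)(t)=\sum_j\pi_j(t)\,T_i^{1/2}(\xi\pi_j(x_i))$ defines a contraction $\Lambda:H\to L^2(\mu_i;H)$. For polynomials $g$ we have $\int g\,\Lambda\xi\,d\mu_i=T_i^{1/2}(\xi g(x_i))$. Therefore $\Lambda(\xi x_i)(t)=t\,(\Lambda\xi)(t)$.

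The subspace $V_0=\{\xi\in V:\xi x_i\in V\}$ has codimension $k$ in $V$. For $\mu_i$-almost all $t$, the linear map $V\ni\xi\mapsto(\Lambda\xi)(t)$ vanishes on $V_0(x_i-t)$. Multiplication by $x_i-t$ is injective on $V_0$ for all but finitely many $t$, and $\mu_i$ has no atoms. So the projection $Q_t$ onto the range of this map has rank at most $k$ for almost all $t$. If $(\eta_b)$ is an orthonormal basis of $H$, then
\begin{align*}
\sum_a\|T_i^{1/2}\xi_a\|_s^2&=\sum_{a,b}\Bigl|\int\ip{(\Lambda\xi_a)(t)}{Q_t\eta_b}_s\,\mu_i(dt)\Bigr|^2\\
&\le\sum_b\int\|Q_t\eta_b\|_s^2\,\mu_i(dt)\le k,
\end{align*}
by Bessel's inequality and $\|\Lambda\|\le1$.
\end{proof}

Define an operator on $H$ by $B_iu=\sum_k\ip{u}{b_k^*}_s\,a_k$, with $a_k,b_k$ as in \eqref{comm}.

\begin{lemma}\label{L3}
For $\rho$-almost all $s$ we have $I_s=(p-s)\cP$, and $B_i\ne0$ for every $i$. The law $\rho$ is absolutely continuous.
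\end{lemma}

\begin{proof}
Let $h_l=\dim H^l$. By Lemmas \ref{L1} and \ref{L2}, for $l\ge n$,
\[
h_{l+1}=h_l+\sum_i\dim M_{l,i}\ge d\,h_l .
\]
Order the monomials by degree and then lexicographically. The set of leading monomials of elements of $I_s$ is closed under right multiplication by monomials. Let $w_1,w_2,\dots$ be those of its members which have no proper prefix in it. Each member has exactly one $w_j$ as a prefix, so
\[
h_l=\dim\cP_l-\sum_j\dim\cP_{l-\deg w_j},
\]
where $\cP_l=0$ for $l<0$. The number $\dim\cP_{l+1}-d\dim\cP_l$ is $1$ for $l\ge-1$ and $0$ otherwise. Hence
\[
h_{l+1}-d\,h_l=1-\#\{j:\deg w_j\le l+1\}.
\]
So there is only one $w_j$, and division shows that $I_s=g\cP$ for a non-constant left factor $g$ of $p-s$. By (A) and (C), $p-s$ is irreducible for $\rho$-almost all $s$. This proves the first claim.

In particular $I_s\cap\cP_n=\C(p-s)$. Let $\ell$ be a linear functional on $\cP_n$ with $\ell(\cP_{n-1})=0$ and $\ell(p)=1$. If $B_i=0$, then $\delta_ip$ is annihilated when $u\mapsto u-\ell(u)(p-s)$ is applied to both factors. As $\delta_ip$ has total degree at most $n$, this means that
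\begin{equation}\label{triv}
\delta_ip=c\,(p-s)\otimes1+c'\,1\otimes(p-s)
\end{equation}
for some constants $c,c'$.

For a monomial $w$, $\delta_iw$ is a sum over the factorizations $w=ab$, in which $a\otimes b$ has the coefficient
\[
\mathbf 1\{a\text{ ends with }x_i\}-\mathbf 1\{b\text{ begins with }x_i\}.
\]
Different monomials give different terms. So \eqref{triv} implies that no monomial of $p$ contains both $x_i$ and another variable. Then $\delta_ip=g(x_i)\otimes1-1\otimes g(x_i)$, where $g(x_i)\ne0$ is the sum of the terms of $p$ containing $x_i$. Now \eqref{triv} gives $g(x_i)=c(p-p(0))$. This is impossible, since another variable occurs in $p$. Thus $B_i\ne0$.

Choose $u,w\in\cP$ with $\ip{B_iu}{w}_s\ne0$. By \eqref{comm},
\[
\ip{[\Pi_i,P-s]\chi_\eps u}{\chi_\eps w}=\tau(\chi_\eps)^2\bigl(\ip{B_iu}{w}_s+o(1)\bigr).
\]
The modulus of the left side is at most $2\eps\|\chi_\eps u\|_2\|\chi_\eps w\|_2=O(\eps\,\tau(\chi_\eps))$. So $\rho([s-\eps,s+\eps])=O(\eps)$ for $\rho$-almost all $s$, and $\rho$ has no singular part.
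\end{proof}

\subsection{Rational densities and their poles}

Fix $i$. We write $x,\mu,N,B$ for $x_i,\mu_i,N_i,B_i$, and $f$ for the density of $\rho$.

\begin{lemma}\label{L4}
For $\rho$-almost all $s$, the limits $N(s\pm i0)$ exist and induce orthogonal projections on $H$ which preserve $H^l$ for $l\ge n$. Their kernels $E^\pm$ satisfy
\begin{equation}\label{wander2}
\ip{\xi g(x)}{\eta}_s=\ip\xi\eta_s\int g\,d\mu\qquad\text{if }\xi,\eta\in E^+\text{ or }\xi,\eta\in E^-,
\end{equation}
and $E^+\cap H^n\ne E^-\cap H^n$.
\end{lemma}

\begin{proof}
The coefficients in \eqref{N} are Cauchy transforms, so the limits exist almost everywhere, and
\[
N(s-i0)-N(s+i0)=2\pi if(s)B.
\]
Let $z=s\pm i\eps$. By Fatou's theorem on Poisson integrals,
\[
\frac{\eps}{\pi f(s)}\ip{R(z)u}{R(z)w}\to\ip uw_s,\qquad u,w\in\cP .
\]
By \eqref{N}, $N(z)$ is an orthogonal projection for the form on the left, and $R(z)(1-N(z))u\in\cE_i$. These facts and \eqref{wander} pass to the limit on each finite-dimensional space $\cP_l$. Finally, $B$ is non-zero and vanishes on the orthogonal complement of $H^n$. So the two projections differ on $H^n$.
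\end{proof}

Put
\[
K=n\dim\cP_{n-1},\qquad l_1=2K+2n,\qquad K_1=6K+4n .
\]
For $\xi,\eta\in H$, let $\sigma_{\xi\eta}$ be the complex measure with $\int g\,d\sigma_{\xi\eta}=\ip{\xi g(x)}{\eta}_s$.

\begin{lemma}\label{L5}
For $\rho$-almost all $s$ there are a polynomial $D_s\ne0$ of degree at most $2K$, monomials $u,w\in\cP_{l_1}$, and a polynomial $r$ of degree at most $K_1$, such that
\[
D_s\,\sigma_{uw}=r\,\mu
\]
and $r/D_s$ has a non-real pole. For each fixed $\omega\in\C$, the set $\{s:D_s(\omega)=0\}$ is Lebesgue null.
\end{lemma}

\begin{proof}
By \eqref{fibre}, $P$ acts on $L^2(\mu;\cE_i)$ by operators $P(t)$. The difference $W(t)=P(t)-P(0)$ is a polynomial in $t$ of degree at most $n$, and is self-adjoint for real $t$. Every term in its expansion contains $e$. So its range lies in the space $\cF$ of vectors $g(X_1(0),\dots,X_d(0))1$ with $g\in\cP_{n-1}$.

Let $R_0=(z-P(0))^{-1}$, let $\Gamma(z)$ be its compression to $\cF$, and put
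\[
\Delta_z(t)=\det\nolimits_{\cF}\bigl(1-W(t)\Gamma(z)\bigr).
\]
The resolvent identity gives
\[
(z-P(t))^{-1}=R_0+R_0(1-W(t)\Gamma(z))^{-1}W(t)R_0 .
\]
By Cramer's rule, $\Delta_z(t)$ and $\Delta_z(t)(z-P(t))^{-1}$ are polynomials in $t$ of degree at most $K$.

The entries of $\Gamma$ are Cauchy transforms, so $\Delta^\pm=\Delta_{s\pm i0}$ exist for almost all $s$. They have conjugate coefficients, and $\Delta^\pm(0)=1$. Put $D_s=\Delta^+\Delta^-$. For fixed $\omega$ we have $\Delta_z(\omega)\to1$ as $z\to\infty$. The last claim of the lemma follows from Privalov's theorem.

Let $l\ge n$ and $u\in\cP_l$. The vector $R(z)u\Delta_z(x)$ is a polynomial in $t$ of degree at most $K+l$. By \eqref{N}, its coefficient of $\pi_k(t)$ is $R(z)(1-N(z))(u\Delta_z(x)\pi_k(x))$. Cancel $R(z)$ in this expansion and let $z\to s\pm i0$. For every $\xi\in H^l$ we obtain
\begin{equation}\label{exp}
\xi\Delta^\pm(x)=\sum_{k\le K+l}\xi_k^\pm\,\pi_k(x),\qquad \xi^\pm_k\in E^\pm\cap H^{2K+2l}.
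\end{equation}
For $\xi,\eta\in H^{l_1}$, equations \eqref{exp} and \eqref{wander2} give
\[
D_s\,\sigma_{\xi\eta}=r_{\xi\eta}\,\mu,\qquad r_{\xi\eta}=\sum_{j,k}\ip{\xi_j^\pm}{\eta_k^\pm}_s\,\pi_j\pi_k .
\]
The polynomial $r_{\xi\eta}$ has degree at most $K_1$. It does not depend on the sign, because $\mu$ has infinite support.

Suppose that none of the functions $r_{\xi\eta}/D_s$ has a non-real pole. Take $\xi\in E^-\cap H^n$ and consider the rational function
\[
\Theta(t)=\frac1{\Delta^+(t)}\sum_k\pi_k(t)\,\xi_k^+
\]
with values in $E^+\cap H^{l_1}$. For $\eta$ in this space, \eqref{exp} and \eqref{wander2} give $\ip{\Theta}{\eta}_s=r_{\xi\eta}/D_s$. So $\Theta$ has no non-real pole. Since $\xi\in E^-$, we have $\sigma_{\xi\xi}=\|\xi\|_s^2\,\mu$, and hence
\[
\|\Theta(t)\|_s^2=r_{\xi\xi}(t)/D_s(t)=\|\xi\|_s^2,\qquad t\in\R .
\]
Thus $\Theta$ has no poles at all, even at infinity, and it is a constant $\xi_0\in E^+$.

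Now \eqref{exp} reads $(\xi-\xi_0)\Delta^+(x)=0$, so the spectral measure of $\xi-\xi_0$ has finite support. By \eqref{wander2} this measure is also absolutely continuous with respect to $\mu$. Hence $\xi=\xi_0$, and $E^-\cap H^n\subset E^+$. Exchanging the signs gives $E^+\cap H^n\subset E^-$. This contradicts Lemma \ref{L4}.

So some $r_{\xi\eta}/D_s$ has a non-real pole. By sesquilinearity we may take $\xi$ and $\eta$ to be monomials.
\end{proof}

An identity of this kind can be checked on finitely many moments.

\begin{lemma}\label{L6}
Let $D,\tilde D$ be non-zero polynomials of degree at most $2K$, and let $r,\tilde r$ have degree at most $K_1$. Let $\sigma$ be a compactly supported complex measure on $\R$ with $D\sigma=r\mu$. If
\begin{equation}\label{test}
\int t^k\tilde D\,d\sigma=\int t^k\tilde r\,d\mu,\qquad 0\le k\le4K+K_1,
\end{equation}
then $\tilde r/\tilde D=r/D$ and $\tilde D\sigma=\tilde r\mu$.
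\end{lemma}

\begin{proof}
The measure $D(\tilde D\sigma-\tilde r\mu)=(\tilde Dr-D\tilde r)\mu$ has zero moments up to order $2K+K_1$. So $\int|\tilde Dr-D\tilde r|^2d\mu=0$, and $\tilde Dr=D\tilde r$. It follows that $\tilde D\sigma-\tilde r\mu$ is carried by the zeros of $D$. There are at most $2K$ of them, so this measure vanishes by \eqref{test}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
First let $p$ be non-composite, and fix $i$. By Lemma \ref{L3}, there is a set $\Sigma$ of positive Lebesgue measure on which $\varphi_s=\varphi'_s$ on $\cP_L$ and all the lemmas hold for both tuples. Fix $s\in\Sigma$. Since $K\le n(d^n-1)$, we have $L\ge16K+10n+2$.

We begin with the low moments of $\mu$. As $1\cdot x_i\in H^n$, we have $\dim M_{n,i}<\dim H^n$. By Lemma \ref{L2}, $M_{n,j}\ne0$ for some $j\ne i$. Let $\xi\in\cP_{n+1}$ represent a unit vector of $M_{n,j}$. The two inner products agree on $\cP_{n+1}$, so $\xi$ also represents a unit vector of $M'_{n,j}$. By Lemma \ref{L1},
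\begin{equation}\label{low}
\int t^kd\mu=\varphi_s(\xi x^k\xi^*)=\varphi'_s(\xi x^k\xi^*)=\int t^kd\mu',\qquad k\le16K+8n .
\end{equation}

Apply Lemma \ref{L5} to $X'$. We get $D_s'\sigma'_{uw}=r'\mu'$ and a non-real pole $\omega=\omega(s)$ of $r'/D_s'$. The moments of $\sigma_{uw}$ are $\varphi_s(ux^kw^*)$, so they agree with those of $\sigma'_{uw}$ up to order $12K+4n$. Together with \eqref{low}, this gives \eqref{test} for $\sigma=\sigma_{uw}$, $\tilde D=D'_s$ and $\tilde r=r'$. The proof of Lemma \ref{L5} gave $D_s\sigma_{uw}=r_{uw}\mu$ for all $u,w\in\cP_{l_1}$, so Lemma \ref{L6} applies. Hence
\[
D_s'\,(\sigma_{uw}-\sigma'_{uw})=r'\,(\mu-\mu').
\]
Let $j-1$ be the order of vanishing of $r'$ at $\omega$. Divide by $(t-\omega)^j$ and integrate. On the left we integrate a polynomial of degree at most $2K$, and get zero. On the right we integrate a polynomial of degree at most $K_1$ plus $c/(t-\omega)$, with $c\ne0$. By \eqref{low},
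\[
G_\mu(\omega(s))=G_{\mu'}(\omega(s)).
\]
By the last claim of Lemma \ref{L5}, $\omega(s)$ takes each value only on a null set. So it takes uncountably many values on $\Sigma$. These accumulate in $\C\setminus\R$, and therefore $\mu=\mu'$.

Now let $p$ be composite. By (B) its centralizer is $\C[p_0]$, and $p_0$ cannot be composite. The centralizer is closed under $*$, so $p_0+p_0^*$ and $i(p_0-p_0^*)$ are affine functions of $p_0$. One of them is non-constant, so we may take $p_0$ self-adjoint. Then $p=h(p_0)$ with $h$ real, and every variable occurs in $p_0$.

Let $f_0$ and $\varphi^0_t$ be the density and the conditional moments for $p_0$. The law $\rho$ has a density $f$, and for almost all $s$
\begin{equation}\label{vand}
\varphi_s(p_0^ku)=\sum_{t\in\R:\ h(t)=s}t^k\,\frac{f_0(t)}{f(s)|h'(t)|}\,\varphi_t^0(u),\qquad 0\le k<\deg h .
\end{equation}
This is a Vandermonde system. With $u=1$ it determines the weights. It then determines $\varphi^0_t$ on $\cP_{L-n}$ at every root with positive weight. Since $\deg p_0\le n/2$, the hypotheses of the theorem hold for $p_0$, and the first case applies.
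\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $i$, and write $p=h(p_0)$ as above, with $h(t)=t$ if $p$ is not composite. Let $k\subset\C$ be a countable field which contains the moments of $\mu=\mu_i$ and the coefficients of $h$, $p_0$ and all $F_u$. Let $k_s$ be the algebraic closure of $k(s)$ in $\C$. On a set of positive $\rho$-measure, the conditional moments of the monomials in $\cP_L$ lie in $k_s$. By \eqref{vand}, the corresponding property holds for $p_0$. So we may assume that $p$ is not composite.

Take such an $s$, and take $u,w$ and a non-real pole $\omega$ from Lemma \ref{L5}. For $\sigma=\sigma_{uw}$, conditions \eqref{test} form a linear system for $(\tilde D,\tilde r)$ with coefficients in $k_s$. It has a solution with $\tilde D\ne0$, so it has such a solution over $k_s$. By Lemma \ref{L6}, $\omega$ is a pole of $\tilde r/\tilde D$, and $\tilde D\sigma=\tilde r\mu$. Hence $\omega\in k_s$. Dividing by a power of $t-\omega$ and integrating, as in the previous proof, gives $G_\mu(\omega)\in k_s$.

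Thus $\omega$ and $G_\mu(\omega)$ are algebraically dependent over $k$ for uncountably many non-real $\omega$. There are only countably many polynomials over $k$. So for some $F\ne0$ the analytic function $F(z,G_\mu(z))$ has uncountably many zeros in one half-plane, and it vanishes there identically.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Let $f$ be the density of the absolutely continuous part of $\rho$, and let $E=\{f>0\}$. Boundary values are taken from $\C^+$. The first part of the following lemma is a known regularity property of free convolution; we include its short proof.

\begin{lemma}\label{L7}
\begin{enumerate}
\item[(i)] There is a finite set $Z\subset\R$ such that $G,b_0,c_0$ are bounded near each point of $\R\setminus Z$.
\item[(ii)] If $s$ is an isolated point of the support of $\rho$ and $y=m(s)$, then $v(s)=0$, the functions $b_y,c_y$ are analytic at $s$, and $c_y(s)=0$.
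\item[(iii)] The set $E$ has positive Lebesgue measure. For almost all $s\in E$ and $y=m(s)$, the number $b_y(s)$ is real, $v(s)>0$, and
\begin{equation}\label{sphere}
c_y(s)=-v(s)\overline{G(s)},\qquad b_y(s)^2+v(s)|G(s)|^2=\tfrac14 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $z_k\to s\in\R$ and $G(z_k)\to\infty$. By \eqref{sub}, along a subsequence $\omega_j(z_k)\to t_j\in\R$ with $t_1+t_2=s$. We have
\[
\frac{\im\omega_1}{\im(1/G)}=\frac{|G|^2}{\int|\omega_1-t|^{-2}\mu(dt)} .
\]
Outside a neighborhood of $t_1$ the integral defining $G_\mu(\omega_1)$ stays bounded. Inside it we use the Cauchy--Schwarz inequality. It follows that the upper limit of this ratio is at most $\mu(\{t_1\})$. The same holds for $\omega_2$ and $\nu$. By \eqref{sub} the two ratios add up to at least $1$, so $\mu(\{t_1\})+\nu(\{t_2\})\ge1$. For non-degenerate laws there are only finitely many such pairs. This proves the claim for $G$. For $b_0$ and $c_0$, use \eqref{bc2} when $|\omega_1|\le\|X\|+1$. Otherwise the integrals $\int t^k(\omega_1-t)^{-1}\mu(dt)$, $k=1,2$, are bounded directly.

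(ii) By \eqref{bc}, $b_y$ is analytic at $s$. The function $G$ has a simple pole there, and $c_y$ has at most a simple pole, with residue $v(s)\rho(\{s\})$. By \eqref{quad}, $Gc_y$ is analytic at $s$. The claims follow.

(iii) Suppose that $E$ is null. By (i), $\rho$ is carried by $Z$, and by (ii), $v(S)=0$. Then $X=m(S)$ commutes with $Y$, which is impossible for non-degenerate free variables.

For almost all $s\in E$, \eqref{bc} gives $\im b_y=0$ and $\im c_y=v\im G$. So $k=c_y+v\bar G$ is real. By \eqref{quad}, $Gc_y=kG-v|G|^2$ is real too. Since $\im G\ne0$, we get $k=0$, which gives \eqref{sphere}.

If $v(s)=0$, then $b_y=\pm\frac12$. By \eqref{bc2} and \eqref{sub}, one of $\omega_1(s),\omega_2(s)$ is then real, say $\omega_1(s)$. So $w=\omega_2(s)$ satisfies $\im w=\im(1/G_\nu(w))>0$. But for non-degenerate $\nu$ the Cauchy--Schwarz inequality gives $\im(1/G_\nu(w))>\im w$ on $\C^+$.
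\end{proof}

We now compare the two pairs. The sets $E$ and $E'$ agree up to a null set. Since $b_y=b_0-yG$ and $c_y=c_0-2yb_0+y^2G$, the function
\[
\Phi=(b_y-b_y')^2-(G-G')(c_y-c_y')
\]
does not depend on $y$. It is analytic off the real line and near infinity, and it vanishes at infinity. Its boundary values are real almost everywhere off $E$. At almost every $s\in E$ we choose $y=m(s)=m'(s)$, and \eqref{sphere} gives
\begin{equation}\label{pos}
\Phi(s)=(b_y-b_y')^2+v\,|G-G'|^2\in[0,1].
\end{equation}
By Lemma \ref{L7}(i) and the reflection principle, $\Phi$ is analytic outside $Z\cup Z'$. Since $|\Phi(z)|\le C(1+|\im z|^{-2})$, its jump across $\R$ is a distribution with finite support. So $\Phi$ is rational.

Let $s\in Z\cup Z'$. If every neighborhood of $s$ meets $E$ in positive measure, then \eqref{pos} excludes a pole at $s$. Otherwise $s$ either lies outside the common support of $\rho$ and $\rho'$, or is an isolated point of it. In the latter case Lemma \ref{L7}(ii) excludes a pole. Hence $\Phi=0$.

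Since $v>0$ on $E$, \eqref{pos} gives $G=G'$ and $b_0=b_0'$ almost everywhere on $E$. By Privalov's theorem these equalities hold on $\C^+$. By \eqref{bc2} and \eqref{sub}, $\omega_1=\omega_1'$ and $\omega_2=\omega_2'$. So $G_\mu=G_{\mu'}$ on the open set $\omega_1(\C^+)$, and $G_\nu=G_{\nu'}$ on $\omega_2(\C^+)$. \qed

\section{Remarks}

\begin{remark}
Some restriction on atoms is needed in Theorem \ref{T1}. Let $X_2$ take the values $\pm1$, and let $P=X_2X_1X_2$. Then $P$ is free from $X_2$, and $X_1=X_2PX_2$. The conditional moments of order at most $L$ are polynomials in $s$ whose coefficients involve only the first $L$ moments of $\mu_1$. For the same reason the theorem fails for $p=x_1$. We have not determined exactly which atoms can be allowed.
\end{remark}

\begin{remark}
In Theorem \ref{T3} the regression alone is not enough, since $m(s)=s/2$ for every identically distributed pair. The hypothesis on null sets is also needed. Let $X,Y$ be centered and semicircular with variances $\alpha$ and $\beta=1-\alpha$. All the pairs $(X+\alpha c,Y+\beta c)$ have $m(s)=\alpha s$ and $v=\alpha\beta$. Thus two conditional moments determine the laws when known globally, but not when known locally.
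\end{remark}

\begin{remark}
We made no attempt to minimize $L$, and we do not know whether it can be taken linear in the degree. Proposition \ref{P2} is a local existence result. A direct description of all pairs $(m,v)$ that arise from free variables remains open.
\end{remark}

\begin{remark}
The two projections in Lemma \ref{L4} resemble the two boundary realizations of a tempered representation of a free group, see \cite{HKS}. The functions $\Theta$ in the proof of Lemma \ref{L5} describe the passage from one to the other, and their poles are the points at which the conditional moments evaluate $G_\mu$.
\end{remark}

\end{document}
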